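# Exponentially small friction suppresses Arnold diffusion: stability for all times of nearly integrable conformally symplectic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a convex integrable Hamiltonian with $n$ degrees of freedom, an arbitrary analytic time-periodic perturbation of size $\varepsilon$, and a friction of strength $\delta$ that makes the flow conformally symplectic.

We prove that a friction $\delta\ge\exp(-\varepsilon^{-1/(2n)}|\log\varepsilon|^{-9})$ stops Arnold diffusion. Along every orbit and for all times, a natural distance from the actions to the rest point of the friction increases by at most a power of $\varepsilon$. Moreover, the actions of every orbit end up in a ball whose radius is a power of $\varepsilon$. The reason is a Lyapunov function with finitely many values.

For a smaller exponent in the bound on $\delta$, we locate these balls. Their centres belong to an explicit list of resonant points, whose length is polynomial in $|\log\delta|+|\log\varepsilon|$.

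We also show that the exponent $1/(2n)$ is optimal for oscillations at the scale $\sqrt\varepsilon$. Oscillations of size one can last forever when $\delta\le\exp(-C\varepsilon^{-1/(2n-2)})$.

## 1. Introduction

### 1.1. Overview

This paper is about the competition between friction and Arnold diffusion. On $\mathbb T^n\times\mathbb R^n$ we consider

$$
\dot\theta=\partial_IH,\qquad \dot I=-\partial_\theta H-\delta\,(I-c),\qquad H=h(I)+\varepsilon f(\theta,I,t). \tag{1.1}
$$

Here $h$ is convex, $f$ has period one in $t$, and $c$ is a constant drift. The time-one map is conformally symplectic with factor $\eta=e^{-\delta}$.

When $\delta=0$, the actions are nearly constant for exponentially long times [Nek77, Loc92, LN92, Pös93, BM11, ZZ17]. For $n\ge2$ they need not stay so forever [Arn64, Bes96, Bes97, Zha11].

Chirikov expected this instability to remain relevant under weak dissipation [Chi79]. Akingbade, Gidea and Seara confirmed this for a rotator coupled to a pendulum of fixed strength [AGS23]. Gidea, de la Llave and Seara then developed the geometry of normally hyperbolic manifolds for conformally symplectic maps [GLS25]. They found that the scattering maps, which drive the diffusion, remain symplectic.

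This leaves a basic question.

> *How much friction is needed to stop Arnold diffusion, and what do the orbits do once it has been stopped?*

The KAM theory [CCL13] and the Aubry–Mather theory [MS17] of conformally symplectic systems describe particular invariant sets. The closest earlier stability estimates are those of Celletti and Lhotka [CL12, CL13]. They allow more general dissipation, but they hold for finite times and require a drift term adjusted to the normal form. We know of no earlier result for all orbits and all times when $\delta\ll\varepsilon$.

Two natural approaches fail in that regime. First, the averaged equation $\dot I=-\delta(I-c)$ is wrong for some orbits, since they are captured into resonances [AKN06] and can remain there forever. Second, Nekhoroshev's estimate cannot simply be iterated. Each use loses a power of $\varepsilon$, and friction need not recover the loss, because a captured orbit may not move at all.

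### 1.2. Summary of the results

#### 1.2.1. Stability for all times

The main result is Theorem 3.1. For $h=\frac12|I|_2^2$ it says:

> *If $\delta\ge\exp(-\varepsilon^{-1/(2n)}|\log\varepsilon|^{-9})$, then $|I(t)-c|_2\le|I(s)-c|_2+\varepsilon^b$ for all $s\le t$, and $I(t)$ eventually stays in a set of diameter $\varepsilon^b$.*

No genericity or arithmetic condition is imposed on $f$, on $c$, or on the orbit. For general convex $h$, the Euclidean distance is replaced by the square root of a Bregman divergence.

#### 1.2.2. Capture into resonance

Theorem 3.3 says where the orbits end. They approach either $c$ or a resonant point at which the resonant forces can balance the friction. Only resonances of order $O(|\log\delta|+|\log\varepsilon|)$ occur.

#### 1.2.3. Diffusion below the threshold

Theorem 3.4 gives orbits whose actions oscillate forever in spite of friction.

- At badly approximable points of a simple resonance, it matches Theorem 3.1 up to powers of $|\log\varepsilon|$. Thus $1/(2n)$ is the critical exponent for oscillations larger than the width $\sqrt\varepsilon$ of the resonance.
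- It gives oscillations of size one for $\delta\le\exp(-C\varepsilon^{-1/(2n-2)})$.

For oscillations of size one, the critical exponent therefore lies between $1/(2n)$ and $1/(2n-2)$. We do not determine it.

#### 1.2.4. The method

Following Lochak [Loc92], we cover the action space by balls centred at rational frequencies. In each ball, averaging produces a function $J_j$ that satisfies

$$\dot J_j=\delta(\mathcal L-J_j)$$

up to an exponentially small error. The Lagrangian $\mathcal L$ is the same for all the balls, so the differences $J_i-J_j$ decay.

We attach a level $v_j$ to each ball, and assign to each point the ball for which $J_j-v_j$ is largest. To first approximation this is the power diagram of the balls [Aur87]. The key observation is that every wall of this diagram can be crossed only towards the lower level. The level is thus exactly monotone, and no errors accumulate.

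Several other ingredients are adapted from earlier work.

- The averaging scheme follows [LN92, Pös93].
- The decay of momenta in conformal systems with symmetry is in [MP01].
- The preliminary averaging away from resonances of logarithmic order is a device of [ZZ17]; see also [MG95].
- The variational construction of unstable orbits is modelled on [Bes96, Bes97, Zha11].

### 1.3. Organization of the paper

Section 2 contains the preliminaries. The results are stated in Section 3 and illustrated in Section 4. Section 5 contains the selection lemma and the normal form lemma. The theorems are proved in Sections 6, 7 and 8. Appendix A collects the Diophantine facts that we use.

## 2. Preliminaries

### 2.1. Notation

We put $\mathbb T=\mathbb R/\mathbb Z$. The symbols $|\cdot|$, $|\cdot|_1$, $|\cdot|_2$ denote the supremum, $\ell^1$ and Euclidean norms. For $x\in\mathbb R^d$, $\langle x\rangle$ is the distance from $x$ to $\mathbb Z^d$. We write

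$$Zu=I\cdot\partial_Iu,\qquad \{u,v\}=\partial_\theta u\cdot\partial_Iv-\partial_Iu\cdot\partial_\theta v .$$

A function of $(\theta,I,t)$ is *admissible* if it is continuous for $t\in[0,1]$ and real analytic in $(\theta,I)$. It is extended periodically from $t\in[0,1)$, so it may jump at integer times. Orbits are continuous, and differential identities are understood for $t\notin\mathbb Z$.

In this section and in Sections 5–7, we translate the actions so that $c=0$, and we subtract a constant so that $h(0)=0$.

### 2.2. Gauge transformations

Let $H$ be admissible, and let $X_H$ be the vector field (1.1) completed by $\dot t=1$. Define

$$\lambda_H=I\cdot d\theta-H\,dt,\qquad \mathcal L_H=\lambda_H(X_H)=ZH-H,\qquad d_\delta=d+\delta\,dt\wedge .$$

The operator $d_\delta$ is the twisted differential of locally conformally symplectic geometry [Vai85], and $d_\delta^2=0$. A direct computation gives

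$$\iota_{X_H}d\lambda_H=-\delta(\lambda_H-\mathcal L_H\,dt),$$

which says that $\iota_{X_H}d_\delta\lambda_H=0$. Together with $\dot t=1$ this determines $X_H$, because $d_\delta\lambda_H$ equals $dI\wedge d\theta$ on $\ker dt$. No time derivative of $H$ occurs in $d_\delta\lambda_H$.

The *defect* of a function $J$ is

$$E_H(J)=X_HJ-\delta(\mathcal L_H-J).$$

**Definition 2.1.** A *gauge transformation* from $H$ to $H'$ is a pair $(\Phi,G)$, where $\Phi$ is an embedding that preserves $t$, and

$$\Phi^*\lambda_H=\lambda_{H'}+d_\delta G .$$

We require $\Phi$ and $G$ to be admissible, continuous at integer times, and to have admissible time derivatives.

**Lemma 2.2.**

1. A gauge transformation maps orbits of $X_{H'}$ to orbits of $X_H$. If $J\circ\Phi=J'+\delta G$, then $E_H(J)\circ\Phi=E_{H'}(J')$.
2. If $(\Phi,G)$ goes from $H$ to $H'$ and $(\Phi',G')$ from $H'$ to $H''$, then $(\Phi\circ\Phi',\,G\circ\Phi'+G')$ goes from $H$ to $H''$.
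3. Let $\chi$ be admissible and continuous at integer times, with $\partial_t\chi$ admissible. Let $\Phi^\tau$ be its Hamiltonian flow with $t$ frozen. Then $(\Phi^1,G)$ goes from $H$ to $H'$, where
$$
G=\int_0^1(Z\chi-\chi)\circ\Phi^\tau d\tau,\qquad H'=H\circ\Phi^1-\int_0^1\partial_t\chi\circ\Phi^\tau d\tau+\delta G. \tag{2.1}
$$
4. If $H$ is $C^1$ and $(\partial_t+\omega_0\cdot\partial_\theta)H=0$, then $E_H(\omega_0\cdot I-H)=0$.

*Proof.* (1) We have $\Phi^*d_\delta\lambda_H=d_\delta\lambda_{H'}$, which gives the first claim. Evaluating the defining identity on $X_{H'}$ gives

$$\mathcal L_H\circ\Phi=\mathcal L_{H'}+X_{H'}G+\delta G,$$

and the second claim follows by substitution.

(2) Pullback by $\Phi'$ commutes with $d_\delta$.

(3) By Cartan's formula, the Lie derivative of $I\cdot d\theta$ along the flow is $d(Z\chi-\chi)+\partial_t\chi\,dt$. Integrate in $\tau$.

(4) We compute

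$$X_H(\omega_0\cdot I-H)=-(\partial_t+\omega_0\cdot\partial_\theta)H-\delta\,\omega_0\cdot I+\delta ZH .$$

The last two terms equal $\delta\big(\mathcal L_H-(\omega_0\cdot I-H)\big)$. ∎

### 2.3. Norms and Lie series

Fix a real point $I_0$ and numbers $0<r,s\le1$. For $0<x\le1$ let

$$\mathbb D_x=\{|\operatorname{Im}\theta|<xs,\ |I-I_0|<xr\}.$$

For $u=\sum_ku_k(I,t)e^{2\pi ik\cdot\theta}$ put

$$
\|u\|_x=\sum_k e^{2\pi xs|k|_1}\sup_{|I-I_0|<xr,\;t}|u_k|,\qquad
\|u\|_x^*=\|u\|_x+\sum_j\|\partial_{\theta_j}u\|_x+r\sum_j\|\partial_{I_j}u\|_x .
$$

The norm $\|\cdot\|_x$ is submultiplicative and dominates the supremum on $\mathbb D_x$. With constants depending on $n$, $s$ and a bound for $|I_0|$, we have

$$
\|u\|^*_{x-y}\le \frac Cy\|u\|_x,\qquad \|\{u,v\}\|_x\le\frac Cr\|u\|_x^*\|v\|_x^*,\qquad \|Zu-u\|_x\le\frac Cr\|u\|_x^* . \tag{2.2}
$$

The first of these is Cauchy's estimate. Apply the first two inequalities $j$ times, with losses $y/j$. This bounds the $j$-fold bracket of $u$ with $\chi$, in the norm $\|\cdot\|^*_{x-y}$, by

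$$\big(Cj\|\chi\|_x^*/(ry)\big)^j\,\|u\|_x^* .$$

Suppose that $\|\chi\|_x^*/(ry)$ is small enough. Then, for $|\tau|\le1$, the flow $\Phi^\tau$ maps $\mathbb D_{x-y}$ into $\mathbb D_x$, and summing the Lie series gives

$$
\|u\circ\Phi^\tau-u\|^*_{x-y}\le\frac{C}{ry}\|\chi\|_x^*\|u\|_x^* . \tag{2.3}
$$

## 3. Main results

### 3.1. Standing assumptions

Fix $n\ge1$, $M\ge1$ and $0<\sigma\le1$. Let $D\subset\mathbb R^n$ be a compact convex set of diameter at most $M$, with $c\in D$. Let $D_\sigma$ be its complex $\sigma$-neighbourhood.

- **(H1)** The function $h$ is real analytic and holomorphic on $D_\sigma$. There, $h$ and its derivatives of order at most two are bounded by $M$. At real points, $\partial^2h\,v\cdot v\ge|v|_2^2/M$ for all $v\in\mathbb R^n$.
- **(H2)** The function $f$ is admissible. It is holomorphic and bounded by $M$ on $\{|\operatorname{Im}\theta|<\sigma\}\times D_\sigma$.

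The function $f$ may depend on $\varepsilon$ and $\delta$. Constants denoted by $C$ depend only on $n,M,\sigma$, unless stated otherwise. An *orbit in $D$* is a solution of (1.1), on some time interval, whose actions lie in $D$.

Put $\omega=\nabla h$ and

$$V(I)=h(c)-h(I)-\omega(I)\cdot(c-I),\qquad \mathsf d(I)=\sqrt{2V(I)} .$$

Since $\nabla V=\partial^2h(I)(I-c)$, the function $\mathsf d$ is Lipschitz, is comparable to $|I-c|$, and increases along rays from $c$. For $h=\frac12|I|_2^2$ it equals $|I-c|_2$.

Throughout, we write

$$L=|\log\varepsilon|,\qquad \delta_*(\varepsilon)=\exp\big(-\varepsilon^{-1/(2n)}L^{-9}\big).$$

### 3.2. Stability for all times

**Theorem 3.1.** *Assume (H1) and (H2), and fix $0<b<1/(2n+1)$. There is $\varepsilon_0=\varepsilon_0(n,M,\sigma,b)>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$, for every $\delta\ge\delta_*(\varepsilon)$, and for every orbit in $D$.*

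**(A) Monotonicity.** *For all $s\le t$, we have $\mathsf d(I(t))\le\mathsf d(I(s))+\varepsilon^b$.*

**(B) Settling.** *If the orbit is in $D$ for all large times, there is $T$ such that $I([T,\infty))$ has diameter at most $\varepsilon^b$.*

**(C) Finer bounds.** *Suppose that $\delta\le\varepsilon$. Then $\varepsilon^b$ can be replaced by $C\varepsilon^{1/(2n)}L^8$ in (A) and (B).*

*Suppose in addition that $n\ge2$ and that $\liminf_{t\to\infty}|I(t)-I_*|\le\sqrt\varepsilon$, where $I_*\in D$ and the last $n-1$ components of $\omega(I_*)$ form a badly approximable vector $\beta$. Then the diameter in (B) is at most $C_\beta\sqrt\varepsilon\,L^{8n}$.*

By (A), an orbit starting with $\mathsf d(I)<\min_{\partial D}\mathsf d-\varepsilon^b$ never leaves $D$. By (B), the actions vary by at most $\varepsilon^b$ on every periodic orbit in $D$, and on the support of every ergodic measure in $D$.

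Theorem 3.1 comes from an exact monotonicity statement.

**Theorem 3.2.** *Assume (H1) and (H2), and let $\varepsilon$ be small. Suppose that*

$$
L^3\le m\le\varepsilon^{-1/(2n)}L^{-8},\qquad e^{-m/L}\le\delta\le m^{-2n}L^{-8n-5}. \tag{3.1}
$$

*Then there is a function $\mathcal V:\mathbb T^n\times D\times\mathbb T\to\mathbb R$, with finitely many values, such that:*

**(A)** *$\mathcal V$ is non-increasing along every orbit in $D$.*

**(B)** *On each level set of $\mathcal V$, the actions vary by at most $2/m$.*

**(C)** *$|\mathcal V-V|\le Cm^{-1}(\mathsf d+m^{-1})$.*

### 3.3. Location of the limit sets

A real point $I\in D_\sigma$ is a *resonant centre of order at most $K$* if there are independent vectors $k_1,\dots,k_d\in\mathbb Z^n$, with $0\le d\le n$ and $|k_i|_1\le K$, such that

$$k_i\cdot\omega(I)\in\mathbb Z\quad(1\le i\le d),\qquad I-c\in\operatorname{span}(k_1,\dots,k_d).$$

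For $d=0$ this means $I=c$. By strict convexity, the vectors $k_i$ and the integers $k_i\cdot\omega(I)$ determine $I$. So there are at most $(CK)^{n(n+1)}$ such points.

**Theorem 3.3.** *In the setting of Theorem 3.1, suppose that $\delta\ge\exp(-\varepsilon^{-a})$, where $a=b/(2(n+2)^2)$. Put $K=C_1(L+|\log\delta|)$, where $C_1=C_1(n,M,\sigma)$ is large enough.*

*Then, for small $\varepsilon$, the actions of every forward orbit in $D$ eventually stay within $\varepsilon^bK^{(n+2)^2}\le C\varepsilon^{b/2}$ of a single resonant centre of order at most $K$.*

### 3.4. Instability below the threshold

Let $n\ge2$, $c=0$ and $\theta=(x,\varphi)\in\mathbb T\times\mathbb T^{n-1}$. Consider

$$
h=\tfrac12|I|_2^2,\qquad f=-\tfrac12\sin^2(\pi x)\big(1-\mu g(\varphi,t)\big),\qquad g(z)=\sum_{\kappa\in\mathbb Z^n}e^{-4\pi|\kappa|_1}\cos(2\pi\kappa\cdot z). \tag{3.2}
$$

Take for $D$ a sufficiently large cube. Then (H1) and (H2) hold with $\sigma=1$, uniformly in $0\le\mu\le1$.

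**Theorem 3.4.** *In each of the following statements, $\varepsilon$ is small and $\mu=\mu(\varepsilon)\in(0,1)$ is suitably chosen.*

**(A) Oscillations of size one.** *There is $C=C(n)$ such that, for every $0\le\delta\le\exp(-C\varepsilon^{-1/(2n-2)})$, the system (1.1), (3.2) has a forward orbit in $D$ with*

$$\limsup_{t\to\infty}|I(t)|_2-\liminf_{t\to\infty}|I(t)|_2\ge1/C .$$

**(B) Optimality of the exponent.** *Fix a badly approximable $\beta\in\mathbb R^{n-1}$ and a number $N>0$. For every $0\le\delta\le\exp(-\varepsilon^{-1/(2n)}L^N)$, there is a forward orbit in $D$ with*

$$\liminf_{t\to\infty}|I(t)-(0,\beta)|\le\sqrt\varepsilon,\qquad \limsup_{t\to\infty}|I(t)|_2-\liminf_{t\to\infty}|I(t)|_2\ge\sqrt\varepsilon\,L^N .$$

Taking $N>8n$ shows that the last assertion of Theorem 3.1(C) fails if $L^{-9}$ is replaced by $L^N$ in the definition of $\delta_*$.

## 4. Examples

The examples in this section are not used in the proofs.

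### 4.1. The dissipative standard map in any dimension

Let $W$ be real analytic on $\mathbb T^n$, and let $\eta=e^{-\delta}$ with $0<\delta\le1$. Consider the map

$$I'=c+\eta(I-c)+\varepsilon\nabla W(\theta),\qquad \theta'=\theta+I' .$$

For $0\le t<1$ put

$$\Theta=\theta-ct-\frac{e^{\delta t}-1}{e^\delta-1}(I-c),\qquad h=c\cdot I+\frac{\delta\,|I-c|_2^2}{2(e^\delta-1)},\qquad f=-e^{\delta(1-t)}W(\Theta).$$

Along (1.1) one finds $\dot\Theta=0$ and $\frac d{dt}\big(e^{\delta t}(I-c)\big)=\varepsilon e^\delta\nabla W(\Theta)$. So the time-one map of (1.1) is the given map.

Hence, for $\delta\ge\delta_*(\varepsilon)$ and initial actions in a fixed bounded set, the iterates satisfy $|I_j-c|_2\le|I_0-c|_2+C\varepsilon^b$ for all $j\ge0$.

### 4.2. Orbits that never approach $c$

Take $h=\frac12|I|_2^2$ and $f=-A\cos2\pi(k\cdot\theta+lt)$, where $A=e^{-2\pi\sigma|k|_1}$. Suppose that

$$\delta\,|k\cdot c+l|\le2\pi\varepsilon A\,|k|_2^2 .$$

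Then there is an orbit with constant phase $k\cdot\theta+lt$ and with constant action $I=c-(k\cdot c+l)k/|k|_2^2$. This point is a resonant centre. So resonances of order comparable to $\log(\varepsilon/\delta)$ do occur in Theorem 3.3.

## 5. The selection lemma and the normal form lemma

### 5.1. The selection lemma

**Definition 5.1.** A *patch of accuracy $\gamma$* is a triple $(U,J,v)$ such that:

- $U\subset\mathbb T^n\times\mathbb R^n\times\mathbb T$ is open, and $J:U\to\mathbb R$ is continuous, and $C^1$ for $t\notin\mathbb Z$;
- $|E_H(J)|\le\delta\gamma$ on $U$;
- the *core* $\{z\in U:J(z)\ge v\}$ is compact.

**Lemma 5.2 (Selection lemma).** *Let $\delta>0$, and let $(U_j,J_j,v_j)$ be finitely many patches of accuracy $\gamma$. Suppose that the sets $\{J_j>v_j\}$ cover $\mathbb T^n\times D\times\mathbb T$, and that $|v_i-v_j|>2\gamma$ for $i\ne j$.*

*Among the indices with $z\in U_j$, let $\mathcal A(z)$ be the set of those for which $J_j(z)-v_j$ is largest. Put*

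$$\mathcal V(z)=\min\{v_j:j\in\mathcal A(z)\}.$$

*Then $\mathcal V$ is non-increasing along orbits in $D$, and $\{\mathcal V=v_j\}$ is contained in the core of the $j$-th patch.*

*Proof.* The largest value of $J_j(z)-v_j$ is positive. This gives the second claim.

Let $z(t)$ be an orbit in $D$. Fix $t_0$, and put $z_0=z(t_0)$ and $A=\mathcal A(z_0)$. We first check that $\mathcal A(z)\subset A$ for $z$ near $z_0$. An index $i\notin A$ with $z_0\in U_i$ is excluded by continuity. If $z_0\notin U_i$, then a neighbourhood of $z_0$ misses the compact core of that patch, so $i$ is excluded again.

Let $i,j\in A$ with $v_i>v_j$. Along the orbit put $w=(J_j-v_j)-(J_i-v_i)$. The Lagrangian cancels in the derivative of $w$, and we get

$$\dot w\ge-\delta(J_j-J_i)-2\delta\gamma=\delta\,(v_i-v_j-2\gamma-w).$$

Since $w(t_0)=0$, the function $w$ is strictly increasing near $t_0$.

Consequently $\mathcal V(z(t))=\min_Av_j=\mathcal V(z_0)$ for $t$ slightly larger than $t_0$. For $t$ slightly smaller than $t_0$, we have $\mathcal V(z(t))=\max_Av_j\ge\mathcal V(z_0)$. As this holds at every $t_0$, the function $\mathcal V(z(t))$ is non-increasing. ∎

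### 5.2. The normal form lemma

We use the norms of Section 2.3. In Sections 5.2 and 5.3, constants depend on $n$, $s$ and $M$.

**Lemma 5.3.** *There is $a_0>0$ with the following property. Let $|I_0|\le M$. Let $h$ be real analytic, and holomorphic on $|I-I_0|<r$ with second derivatives bounded by $M$. Put $\omega_0=\nabla h(I_0)$. Let $u$ be admissible, with $\|u\|_1\le\xi$.*

*Let $\Lambda\subset\mathbb Z^n$ be a subgroup and $0<\alpha\le1$, such that*

$$k\cdot\omega_0\in\mathbb Z\ \text{ for }k\in\Lambda,\qquad \langle k\cdot\omega_0\rangle\ge\alpha\ \text{ for }k\notin\Lambda,\ |k|_1\le K .$$

*Suppose that*

$$
K\ge1/a_0,\qquad rK\le a_0\alpha,\qquad \xi\le a_0r^2,\qquad \delta\le r^2 . \tag{5.1}
$$

*Then there is a gauge transformation $(\Phi,G)$ on $\mathbb D_{1/2}$ from $h+u$ to $h+g+R$, such that:*

1. *$g$ is smooth, has harmonics only in $\Lambda$, and satisfies $(\partial_t+\omega_0\cdot\partial_\theta)g=0$.*
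2. *$\|g\|^*_{1/2}\le C\xi$ and $\|R\|^*_{1/2}\le C\xi e^{-a_0K}$.*
3. *$\Phi$ moves the actions by at most $C\xi/\alpha$, and $|G|\le C\xi/(\alpha r)$.*
4. *The image of the real part of $\mathbb D_{1/2}$ contains all real points with $|I-I_0|<r/3$.*

*The constant $C$ does not change when $a_0$ is decreased.*

*Proof.* Put $Y=\partial_t+\omega_0\cdot\partial_\theta$.

*The homological equation.* Let $u$ be admissible. For $|k|_1\le K$, put $p=2\pi ik\cdot\omega_0$. If $k\notin\Lambda$, define $[u]_k=0$ and

$$\chi_k(t)=\frac1{e^p-1}\int_0^1e^{p\tau}u_k(t+\tau)\,d\tau .$$

If $k\in\Lambda$, let $\bar u_k=\int_0^1e^{p\tau}u_k(\tau)\,d\tau$, and define

$$[u]_k(t)=e^{-pt}\bar u_k,\qquad \chi_k(t)=e^{-pt}\int_0^t\big(e^{p\tau}u_k(\tau)-\bar u_k\big)\,d\tau .$$

Set the coefficients with $|k|_1>K$ equal to zero. Then $\chi$ is real, continuous and periodic in $t$, and

$$Y[u]=0,\qquad Y\chi=u^{\le K}-[u].$$

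Here $u^{\le K}$ is the Fourier truncation of $u$ in $\theta$, and $u^{>K}$ will denote the rest. These operations commute with derivatives in $(\theta,I)$, and $|e^p-1|\ge4\alpha$ for $k\notin\Lambda$. Therefore

$$\|[u]\|_x^*\le\|u\|_x^*,\qquad \|\chi\|_x^*\le2\|u\|_x^*/\alpha .$$

*The iteration.* Put $N=\lfloor sK\rfloor$, $y=3/(8N)$ and $x_j=7/8-jy$. By (2.2), $\|u\|^*_{7/8}\le\xi_0:=C\xi$. We construct Hamiltonians $h+g_j+u_j$, starting from $g_0=0$ and $u_0=u$, with

$$\|u_j\|^*_{x_j}\le2^{-j}\xi_0,\qquad \|g_j\|^*_{x_j}\le2(1-2^{-j})\xi_0 .$$

At step $j$, solve the homological equation for $u_j$, and put

$$v=Y\chi,\qquad W=h-h(I_0)-\omega_0\cdot(I-I_0)+g_j+u_j .$$

Both $\|W\|^*_{x_j}$ and $\|v\|^*_{x_j}$ are at most $Cr^2$. Also

$$\frac{\|\chi\|^*_{x_j}}{ry}\le\frac{CrK}{\alpha}\le Ca_0,$$

so (2.3) applies. We have

$$(\omega_0\cdot I)\circ\Phi^1=\omega_0\cdot I-\int_0^1(\omega_0\cdot\partial_\theta\chi)\circ\Phi^\tau d\tau .$$

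Thus (2.1) gives the new Hamiltonian $h+g_{j+1}+u_{j+1}$, where $g_{j+1}=g_j+[u_j]$ and

$$u_{j+1}=u_j^{>K}+(W\circ\Phi^1-W)-\int_0^1(v\circ\Phi^\tau-v)\,d\tau+\delta G_j .$$

Here $G_j$ is the function in (2.1). Using (2.2) and then (2.3), each with loss $y/2$, we get $\|G_j\|^*_{x_{j+1}}\le C\|\chi\|^*_{x_j}/(ry)$. Hence

$$\|u_{j+1}\|^*_{x_{j+1}}\le\Big(e^{-2\pi Ksy}+\frac{C(r^2+\delta)}{\alpha ry}\Big)\|u_j\|^*_{x_j}\le\Big(\frac1{10}+Ca_0\Big)\|u_j\|^*_{x_j}.$$

For small $a_0$ this closes the induction. After $N$ steps we obtain (1) and (2).

Step $j$ moves the actions by at most $C2^{-j}\xi/\alpha$. By the third inequality in (2.2), $|G_j|\le C2^{-j}\xi/(\alpha r)$. Summing, and using Lemma 2.2(2), gives (3).

Finally, $C\xi/\alpha\le Ca_0^2r<r/6$. So the inverse flows can be applied one after another to any real point with $|I-I_0|<r/3$, without leaving $\mathbb D_{1/2}$. This proves (4). ∎

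### 5.3. Construction of a patch

**Proposition 5.4.** *In Lemma 5.3, suppose also that $\partial^2h\ge1/M$ at real points, and decrease $a_0$ if necessary. Put $a_1=1/(200nM)$.*

*Then there are an open set $U\subset\{|I-I_0|<r\}$, a function $J$ on $U$ with the regularity of Definition 5.1, and a number $v^0$, such that:*

1. *$|E_{h+u}(J)|\le C\xi e^{-a_0K}$.*
2. *$J\le v^0-a_1r^2$ outside a compact subset of $U$.*
3. *$U$ contains $\{|I-I_0|\le a_1r\}$, and $J\ge v^0+a_1r^2$ on this set.*
4. *$|v^0-(\omega_0\cdot I_0-h(I_0))|\le r^2$.*

*Proof.* Let $U$ be the image under $\Phi$ of the real part of $\mathbb D_{1/2}$, for all $t$. Define

$$J'=\omega_0\cdot I-h-g,\qquad J\circ\Phi=J'+\delta G,\qquad v^0=\omega_0\cdot I_0-h(I_0)-\frac{r^2}{100M}.$$

Then (4) is clear. By Lemma 2.2(4), $E_{h+g}(J')=0$. Therefore

$$E_{h+g+R}(J')=\{J',R\}-\delta(ZR-R).$$

By (2.2), this is at most $C(r^2+\delta)r^{-1}\|R\|^*_{1/2}$. Lemma 2.2(1) now gives (1).

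Put $B(I)=h(I)-h(I_0)-\omega_0\cdot(I-I_0)$. Then

$$J\circ\Phi-v^0=\frac{r^2}{100M}-B(I)-g+\delta G .$$

For small $a_0$ we have $|g|+\delta|G|\le C\xi\le r^2/(400M)$.

If $|I-I_0|\ge r/4$, then $B\ge r^2/(32M)$. This gives (2).

If $|I-I_0|\le2a_1r$, then $B\le r^2/(400M)$. Since $\Phi$ moves the actions by at most $Ca_0^2r\le a_1r$, this gives (3). ∎

From now on we fix $a_0$ and $a_1$ so that these results hold with $2M$ in place of $M$, for both $s=\sigma/2$ and $s=\sigma/4$. For $s=\sigma/2$, the perturbation $u=\varepsilon f$ satisfies $\|u\|_1\le C\varepsilon$ whenever the polydisc $|I-I_0|<r$ lies in $D_\sigma$.

## 6. Proofs of Theorems 3.1 and 3.2

### 6.1. Proof of Theorem 3.2

Put

$$K_0=L^2,\qquad \alpha_0=m^{-n}K_0^{-2n},\qquad r_0=a_0\alpha_0/K_0 .$$

By (3.1), for small $\varepsilon$,

$$
a_0\sqrt\varepsilon\,L^2\le r_0\le m^{-n},\qquad \delta\le r_0^2 . \tag{6.1}
$$

Call $I\in D$ *resonant* if $\langle k\cdot\omega(I)\rangle<\alpha_0$ for some $k$ with $0<|k|_1\le K_0$.

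We use repeatedly a consequence of uniform convexity. If a real vector $\omega'$ is close to $\omega(I)$, then $\omega'=\omega(I')$ for some $I'$ with $|I'-I|\le C|\omega'-\omega(I)|$.

#### 6.1.1. Resonant points

Consider all pairs $(p,q)\in\mathbb Z^n\times\mathbb N$ such that

$$q\le2^nK_0^{2n-1}m^{n-1},\qquad p/q=\omega(I_j)\ \text{ for some real $I_j$ within $\sigma/2$ of $D$.}$$

For each pair, apply Proposition 5.4 at $I_j$, with

$$\Lambda=\{k:k\cdot p/q\in\mathbb Z\},\qquad \alpha=1/q,\qquad K=m,\qquad r=\frac{a_0}{mq}.$$

Since $r\ge r_0$, conditions (5.1) follow from (6.1). We call the resulting data *type 1*. Their defect is at most $C\varepsilon e^{-a_0m}$.

We claim that every resonant $I$ satisfies $|I-I_j|\le a_1r$ for one of these pairs. Write $\omega=\omega(I)$, and choose $k,l$ with $|k\cdot\omega+l|<\alpha_0$ and $0<|k|_1\le K_0$. After renumbering, $|k_1|$ is the largest of the $|k_i|$.

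Put $N=\lceil K_0^2m\rceil$. By Dirichlet's theorem there are $q'\le N^{n-1}$ and integers $p_i'$ with

$$|q'\omega_i-p_i'|\le1/N\qquad(2\le i\le n).$$

Define $\omega^*_i=p_i'/q'$ for $i\ge2$, and determine $\omega^*_1$ from $k\cdot\omega^*+l=0$. Then $\omega^*=p/q$ with $q=|k_1|q'\le2^nK_0^{2n-1}m^{n-1}$. Moreover,

$$q\,|\omega-\omega^*|\le q\alpha_0+\frac{nK_0}N\le\frac{2^n+n}{K_0\,m}.$$

Thus $\omega^*=\omega(I_j)$ with $|I-I_j|\le Cr/K_0\le a_1r$. This proves the claim.

#### 6.1.2. Non-resonant points

Choose an $\varepsilon$-dense subset of the non-resonant points, with at most $C\varepsilon^{-n}$ elements. At each chosen point $I_0$, the hypotheses of Lemma 5.3 hold with $\Lambda=\{0\}$ and the parameters $\alpha_0$, $K_0$, $r_0$. There are two cases.

*Case $\delta>\varepsilon^{2n+2}$.* Apply Proposition 5.4 with these parameters, and call the data *type 2*. The defect is at most $C\varepsilon e^{-a_0L^2}$. Part (3) of the proposition covers all actions within $\varepsilon$ of $I_0$.

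*Case $\delta\le\varepsilon^{2n+2}$.* Lemma 5.3 gives a gauge transformation $(\Phi_1,G_1)$ to a Hamiltonian $h_1+R_1$. Here $h_1=h+g$ depends only on $I$, and $\|R_1\|^*_{1/2}\le C\varepsilon e^{-a_0L^2}$.

On $|I-I_0|<r_0/4$, Cauchy's estimate and (6.1) give

$$
|g|\le C\varepsilon,\qquad |\nabla g|\le C\varepsilon/r_0\le r_0,\qquad |\partial^2g|\le C\varepsilon/r_0^2\le CL^{-4}. \tag{6.2}
$$

So $h_1$ satisfies the required Hessian bounds with $2M$ in place of $M$. Also $|\delta G_1|\le\delta$.

Consider all pairs $(p,q)$ with $q\le\lceil1/\varepsilon\rceil^n$ and $p/q=\nabla h_1(I_j)$, where $I_j$ is real and $|I_j-I_0|\le r_0/8$. For each pair, apply Proposition 5.4 to $h_1+R_1$ at $I_j$, with

$$\Lambda=\{k:k\cdot p/q\in\mathbb Z\},\qquad s=\sigma/4,\qquad \alpha=1/q,\qquad K=\varepsilon^{-1/2},\qquad r=a_0\sqrt\varepsilon/q .$$

We have $r\le r_0/8$ and $r^2\ge\varepsilon^{2n+1}/C$. Conditions (5.1) hold, because $R_1$ is smaller than every power of $\varepsilon$ and $\delta\le\varepsilon^{2n+2}$.

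We obtain $U'$, $J'$ and $v^0$. Put

$$U=\Phi_1(U'),\qquad J\circ\Phi_1=J'+\delta G_1,$$

and call these data *type 3*. By Lemma 2.2(1), the defect is at most $e^{-a_0/\sqrt\varepsilon}\le e^{-a_0m}$.

Let $z$ be a point whose action is within $\varepsilon$ of $I_0$. The action $\hat I$ of $\Phi_1^{-1}(z)$ is within $\varepsilon+C\varepsilon/\alpha_0\le r_0/16$ of $I_0$. Dirichlet's theorem gives $q\le\lceil1/\varepsilon\rceil^n$ and $p$ with $|\nabla h_1(\hat I)-p/q|\le\varepsilon/q$. For the corresponding point $I_j$,

$$|\hat I-I_j|\le C\varepsilon/q\le a_1r .$$

Hence $z\in U$ and $J(z)\ge v^0+a_1r^2-\delta$.

#### 6.1.3. Choice of the levels

We have constructed at most $\varepsilon^{-\kappa}$ triples $(U_j,J_j,v_j^0)$, where $\kappa$ depends only on $n$. For all of them, $a_1r^2\ge\varepsilon^{2n+1}/C$. Therefore, for any choice of

$$v_j\in[v_j^0,\;v_j^0+\varepsilon^{2n+2}],$$

the cores are compact and the sets $\{J_j>v_j\}$ cover $\mathbb T^n\times D\times\mathbb T$.

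Put $\gamma=\varepsilon^{\kappa+2n+3}$, and choose the $v_j$ one after another so that $|v_i-v_j|>2\gamma$. This is possible because the earlier choices exclude a set of length at most $4\varepsilon^{2n+3}$.

All the defects are at most $\delta\gamma$. For types 1 and 3, this follows from

$$e^{-a_0m}/\delta\le e^{-a_0m/2}\le e^{-a_0L^3/2}.$$

For type 2, it follows from $\delta>\varepsilon^{2n+2}$.

Lemma 5.2 now gives $\mathcal V$ and part (A). The actions in a core of type 1 lie in a ball of radius $a_0/(mq)$. Those in a core of type 2 or 3 lie in a ball of radius $r_0$. This gives (B).

With our normalization, $V(I)=\omega(I)\cdot I-h(I)$ and $|\nabla V|\le C|I|$. So (C) follows from Proposition 5.4(4) for types 1 and 2. For type 3 we also use (6.2), which shows that replacing $h$ by $h_1$ changes $V$ by at most $Cr_0|I|+C\varepsilon$. ∎

### 6.2. Proof of Theorem 3.1

Fix $b'$ with $b<b'<1/(2n+1)$.

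Suppose first that $\delta>\varepsilon^{1-b'}$. The equation for $I$ gives

$$I(t)=e^{-\delta(t-s)}I(s)+O(\varepsilon^{b'}).$$

Parts (A) and (B) follow, since $\mathsf d$ is Lipschitz and increases along rays. In this case the actions eventually stay within $\varepsilon^b$ of $c$.

In the remaining cases choose

$$m=\varepsilon^{-1/(2n)}L^{-8}\ \text{ if }\delta_*\le\delta\le\varepsilon,\qquad m=\varepsilon^{-b'}\ \text{ if }\varepsilon<\delta\le\varepsilon^{1-b'} .$$

Both choices satisfy (3.1). For the second one this uses $2nb'<1-b'$.

Write $\mathsf d_t=\mathsf d(I(t))$. Parts (A) and (C) of Theorem 3.2 give, for $s\le t$,

$$\mathsf d_t^2-\mathsf d_s^2\le Cm^{-1}(\mathsf d_t+\mathsf d_s+m^{-1}).$$

Hence $\mathsf d_t\le\mathsf d_s+C/m$.

Since $\mathcal V$ is monotone and has finitely many values, it is eventually constant on a forward orbit. From then on, the actions vary by at most $2/m$. This proves (A), (B) and the first assertion of (C).

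For the second assertion of (C), consider the core in which the orbit eventually stays. If it has type 2 or 3, the actions vary by at most $2r_0\le2m^{-n}$.

If it has type 1, its radius is $r=a_0/(mq)\ge\sqrt\varepsilon$. So $|I_*-I_j|\le3r$, and hence $\langle q\beta\rangle\le C/m$. By (A.1), $q\ge m^{n-1}/C_\beta$. Therefore $r\le C_\beta m^{-n}$.

Since $m^{-n}=\sqrt\varepsilon\,L^{8n}$, the proof is complete. ∎

## 7. Proof of Theorem 3.3

By Section 6.2 we may assume $\delta\le\varepsilon^{1-b'}$, which implies $\delta\le\varepsilon^{2b}$. Let $I_*$ be a limit point of $I(t)$, and put $\omega_*=\omega(I_*)$. By Theorem 3.1(B), the actions eventually stay within $\varepsilon^b$ of $I_*$.

*Choice of the resonance.* For $0\le j\le n+1$ put

$$\alpha_j=\varepsilon^bK^{(n+2)j},\qquad W_j=\operatorname{span}\{k\in\mathbb Z^n:|k|_1\le K,\ \langle k\cdot\omega_*\rangle\le\alpha_j\}.$$

The hypothesis on $\delta$ gives $\alpha_{n+1}\le K^{-n}$. The spaces $W_j$ increase, so $W_j=W_{j+1}=:W$ for some $j\le n$.

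Choose a basis $k_1,\dots,k_d$ of $W$ among the vectors that define $W_j$. If $d>0$, the matrix of these vectors has a $d\times d$ minor $\Delta$ with $1\le|\Delta|\le K^d$. By Cramer's rule there is $\omega_0$ with

$$k_i\cdot\omega_0\in\mathbb Z\quad(1\le i\le d),\qquad |\omega_0-\omega_*|\le nK^{n-1}\alpha_j .$$

If $d=0$, take $\omega_0=\omega_*$ and $\Delta=1$. Write $\omega_0=\omega(I_0)$, and put

$$\Lambda=\{k\in W\cap\mathbb Z^n:k\cdot\omega_0\in\mathbb Z\}.$$

Let $k\notin\Lambda$ and $|k|_1\le K$. If $k\notin W$, then

$$\langle k\cdot\omega_0\rangle\ge\alpha_{j+1}-nK^n\alpha_j\ge\alpha_{j+1}/2 .$$

If $k\in W$, then $k\cdot\omega_0$ belongs to $\Delta^{-1}\mathbb Z$ and is not an integer. So $\langle k\cdot\omega_0\rangle\ge K^{-n}\ge\alpha_{j+1}$.

*The normal form.* Lemma 5.3 therefore applies at $I_0$, with $\alpha=\alpha_{j+1}/2$ and $r=K^n\alpha_j$. The actions eventually stay within $Cr/K<r/3$ of $I_0$, so the orbit can be written in the new variables $(\hat\theta,\hat I)$.

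Let $e$ be a unit vector orthogonal to $W$. Then $e\cdot\partial_\theta g=0$, so

$$\frac d{dt}(e\cdot\hat I)=-\delta\,e\cdot\hat I-e\cdot\partial_\theta R .$$

If $C_1\ge1/a_0$, it follows that

$$\limsup_{t\to\infty}|e\cdot\hat I|\le C\varepsilon e^{-a_0K}/\delta\le\varepsilon .$$

Thus $I_0$ is within $Cr$ of its orthogonal projection $I_1$ on $W$.

*The centre.* The restriction of $h(I)-\omega_0\cdot I$ to $W$ is uniformly convex near $I_1$, and its gradient at $I_1$ is at most $Cr$. So it has a critical point $I_2\in W$ within $Cr$ of $I_1$. At this point, $k_i\cdot\omega(I_2)=k_i\cdot\omega_0\in\mathbb Z$.

Hence $I_2$ is a resonant centre of order at most $K$. The actions eventually stay within $Cr\le C\varepsilon^bK^{n^2+3n}\le\varepsilon^bK^{(n+2)^2}$ of it. ∎

## 8. Proof of Theorem 3.4

Put $\nu=\sqrt\varepsilon$. Both parts of the theorem follow from the next result. In this section, constants may depend on a fixed ball containing the segment $S$.

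**Proposition 8.1.** *Let $S\subset\mathbb R^{n-1}$ be a segment, and let $m\ge\varepsilon^{-1/(2n)}$. Suppose that for each $\omega\in S$ there are $n$ independent vectors $\kappa\in\mathbb Z^n$ with*

$$
|\kappa|_1\le m,\qquad |\kappa\cdot(\omega,1)|\le\nu m . \tag{8.1}
$$

*Let $\varepsilon$ be small, $\mu=e^{-100m}$ and $0\le\delta\le\mu^6$. Then (1.1), (3.2) has a forward orbit whose actions stay within distance $2$ of $\{0\}\times S$, and come within $2\mu$ of each of its endpoints at arbitrarily large times.*

Note that $1/\nu\le m^n$. So any fixed power of $m$ or of $1/\nu$ is negligible compared with a fixed negative power of $\mu$.

### 8.1. The Melnikov potential

Put $U(x)=\frac12\sin^2\pi x$. Let $x_0(t)\in(0,1)$ solve $\dot x=\nu\sin\pi x$ with $x_0(0)=\frac12$. Then $U(x_0(t))=\frac12\operatorname{sech}^2(\pi\nu t)$.

For $w=(\tau,\psi)\in\mathbb R\times\mathbb R^{n-1}$ define

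$$\mathcal M^\pm_\omega(w)=\int_{\pm t>0}U(x_0(t-\tau))\,g(\psi+\omega t,t)\,dt,\qquad \mathcal M_\omega=\mathcal M_\omega^++\mathcal M^-_\omega .$$

With $z=(\psi+\omega\tau,\tau)$, we have

$$\mathcal M_\omega(w)=\sum_\kappa e^{-4\pi|\kappa|_1}\,\Gamma\big(\kappa\cdot(\omega,1)\big)\cos(2\pi\kappa\cdot z),\qquad \Gamma(y)=\frac{y}{\nu^2\sinh(\pi y/\nu)}\ge e^{-\pi|y|/\nu}.$$

All the coefficients are positive.

Let $\mathcal W=[-\rho,\rho]^n$, where $\rho=1/(Cm)$ is chosen so that $|\kappa\cdot z|\le\frac12$ for $w\in\mathcal W$, $\omega\in S$ and $|\kappa|_1\le m$. For such $\kappa$ we have $1-\cos(2\pi\kappa\cdot z)\ge8(\kappa\cdot z)^2$.

The vectors in (8.1) form an integer matrix with nonzero determinant. Hence the sum of their squares $(\kappa\cdot z)^2$ is at least $|z|^2/(Cm^{2n-2})$. Since $5\pi<17$, we conclude that

$$
\mathcal M_\omega(0)-\mathcal M_\omega(w)\ge e^{-17m}\qquad(\omega\in S,\ w\in\partial\mathcal W). \tag{8.2}
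$$

For $|\tau|\le1$, differentiation under the integral also gives

$$
|\partial_\omega\mathcal M_\omega^\pm|\le C/\nu^2 . \tag{8.3}
$$

### 8.2. The action of one step

The Lagrangian is

$$\mathsf L=\tfrac12|\dot\theta|_2^2+\varepsilon U(x)\big(1-\mu g(\varphi,t)\big)\ge0 .$$

The critical curves of $\int e^{\delta t}\mathsf L\,dt$ are the orbits of (1.1), with $I=\dot\theta$.

Put $Q=\lceil\mu^{-2}\rceil$, and let $\omega=p/Q$ be bounded, with $p\in\mathbb Z^{n-1}$. For $w,w'\in\mathcal W$, a *step* from $w$ to $w'$ is an $H^1$ curve $(x,\varphi):[0,Q]\to\mathbb R^n$ going

$$\text{from }\ (x_0(-\tau),\psi)\quad\text{ to }\quad(1+x_0(-\tau'),\,p+\psi').$$

Define

$$F(x)=\int_0^x|\sin\pi y|\,dy,\qquad E=\frac12\int_0^Q\Big((\dot x-\nu|\sin\pi x|)^2+|\dot\varphi-\omega|_2^2\Big)dt .$$

Completing squares gives, on every interval $[t_1,t_2]\subset[0,Q]$,

$$
\int_{t_1}^{t_2}\big(\tfrac12\dot x^2+\varepsilon U\big)dt\le\nu\big(F(x(t_2))-F(x(t_1))\big)+E . \tag{8.4}
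$$

It also gives

$$
\int_0^Q\mathsf L\,dt=\nu\big(F(1)+F(x_0(-\tau'))-F(x_0(-\tau))\big)+\omega\cdot(\psi'-\psi)+\tfrac12Q|\omega|_2^2+\mathcal E, \tag{8.5}
$$

where $\mathcal E=E-\varepsilon\mu\int_0^QUg\,dt$.

**Lemma 8.2.**

1. Every step satisfies $|\mathcal E-E|\le C\mu(1+E)$.
2. For all $w,w'\in\mathcal W$ there is a step with $E\le C/Q$.
3. If a step has $E\le C\mu$, then, for small $\varepsilon$,
$$\Big|\int_0^QUg\,dt-\mathcal M^+_\omega(w)-\mathcal M^-_\omega(w')\Big|\le\mu^{1/5}.$$

*Proof.* (1) By (8.4), $\varepsilon\int_0^QU\,dt\le C\nu+E$.

(2) Take $\varphi$ affine. Let $x$ equal $x_0(t-\tau)$ on $[0,Q/2-1]$ and $1+x_0(t-Q-\tau')$ on $[Q/2+1,Q]$, and let it be affine in between. The contribution of $\varphi$ to $E$ is at most $C/Q$. That of $x$ is at most $Ce^{-\pi\nu Q}\le1/Q$.

(3) Define $T$ by $e^{\pi\nu T}=\mu^{-1/4}$. Then $T\le Cm^{n+1}<Q/2$. By the inequalities of Cauchy–Schwarz and Gronwall, for $0\le t\le T$,

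$$|x(t)-x_0(t-\tau)|\le C\mu^{1/4}\sqrt T,\qquad |\varphi(t)-\psi-\omega t|\le C\sqrt{\mu T}.$$

The same bounds hold on $[Q-T,Q]$, with the comparison curve $\big(1+x_0(t-Q-\tau'),\;p+\psi'+\omega(t-Q)\big)$.

In particular, $x(T)$ and $x(Q-T)$ are within $C\mu^{1/4}\sqrt T$ of $1$. Since $|F(x)-F(1)|\le C|x-1|^2$, inequality (8.4) gives

$$\varepsilon\int_T^{Q-T}U\,dt\le C\mu^{1/2}T .$$

The parts of the integrals $\mathcal M^\pm_\omega$ with $|t|>T$ are at most $C\mu^{1/2}/\nu$. Finally, $g$ is Lipschitz and $\mathbb Z^n$-periodic. So the total error is at most $\mu^{1/4}$ times a power of $m$. ∎

### 8.3. Proof of Proposition 8.1

Choose points $\bar\omega_i\in S$, $i\ge0$, with $|\bar\omega_{i+1}-\bar\omega_i|\le1/Q$, that visit both endpoints of $S$ infinitely often. Choose $p_i\in\mathbb Z^{n-1}$ so that $\omega_i=p_i/Q$ satisfies $|\omega_i-\bar\omega_i|\le1/Q$.

For an integer $N\ge2$, minimize $\int_0^{NQ}e^{\delta t}\mathsf L\,dt$ over the $H^1$ curves with

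$$x(iQ)=i+x_0(-\tau_i),\qquad \varphi(iQ)=p_0+\dots+p_{i-1}+\psi_i,\qquad w_i=(\tau_i,\psi_i)\in\mathcal W,$$

and $w_0=w_N=0$. A minimizer exists by the direct method. Up to integer translations, its restriction to $[iQ,(i+1)Q]$ is a step from $w_i$ to $w_{i+1}$, with frequency $\omega_i$.

*The constraints are not active.* Fix $0<i<N$. Replace the two steps adjacent to the time $iQ$ by those of Lemma 8.2(2), keeping $w_{i-1}$ and $w_{i+1}$ but replacing $w_i$ by $0$. We mark the quantities of the new steps with a tilde.

On these two intervals, $e^{\delta t}=e^{\delta iQ}(1+O(\delta Q))$. The new steps have undiscounted action at most $CQ$. Since $\mathsf L\ge0$, minimality implies that the old undiscounted action exceeds the new one by at most $C\delta Q^2\le C\mu^2$.

Now add (8.5) for the two steps. The terms $\nu F(x_0(-\tau_i))$ cancel, and $(\omega_{i-1}-\omega_i)\cdot\psi_i=O(1/Q)$. Therefore

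$$\mathcal E_{i-1}+\mathcal E_i\le\tilde{\mathcal E}_{i-1}+\tilde{\mathcal E}_i+C\mu^2 .$$

By Lemma 8.2(1), it follows that $E_{i-1},E_i\le C\mu$. So Lemma 8.2(3) applies to all four steps. The Melnikov terms at $w_{i-1}$ and $w_{i+1}$ cancel.

We use $E_{i-1},E_i\ge0$ and $\tilde E_{i-1},\tilde E_i\le C/Q$, and we replace $\omega_{i-1},\omega_i$ by $\bar\omega_i$ by means of (8.3). This gives

$$\varepsilon\mu\big(\mathcal M_{\bar\omega_i}(0)-\mathcal M_{\bar\omega_i}(w_i)\big)\le C\mu^{6/5}.$$

But $C\mu^{1/5}/\varepsilon\le Cm^{2n}e^{-20m}<e^{-17m}$. By (8.2), $w_i$ lies in the interior of $\mathcal W$.

Thus the minimizer is a local minimizer with fixed endpoints, and so it is an orbit of (1.1).

*Control of the actions.* Every step has $E\le C\mu$. By (8.4),

$$
\int_{iQ}^{(i+1)Q}|I(t)-(0,\omega_i)|_2^2\,dt\le C\nu . \tag{8.6}
$$

Hence $|I-(0,\omega_i)|\le\mu$ at some time in this interval.

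Moreover, $|I-(0,\omega_i)|\le1$ throughout the interval. Indeed, $|\dot I|\le C\varepsilon+\delta|I|$. So passing from distance $\frac12$ to distance $1$ would take more than a unit of time, which contradicts (8.6).

*The limit.* The initial conditions of the minimizers are bounded uniformly in $N$. A subsequence converges as $N\to\infty$. The limit orbit satisfies the last two bounds in every interval $[iQ,(i+1)Q]$. This proves the proposition. ∎

### 8.4. Conclusion of the proof

*Part (A).* Fix a badly approximable $\beta\in\mathbb R^{n-2}$, which is the empty vector if $n=2$. Put

$$S=[1,2]\times\{\beta\},\qquad m_0=\varepsilon^{-1/(2n-2)} .$$

Then $m_0^{-(n-2)}=\nu m_0$. Apply Lemma A.1 with $d=n-2$. For each $\omega\in S$, part (1) gives $n-1$ independent vectors $\kappa$ with first component $0$. Part (2) gives one more, with first component $1$. All of them satisfy (8.1) with $m=Cm_0$.

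Proposition 8.1 now proves (A), since $\mu^6=e^{-600m}$.

*Part (B).* Put $\zeta=\sqrt\varepsilon\,L^N$. Let $S$ be the radial segment of Euclidean length $2\zeta$ that starts at $\beta$ and points away from the origin.

Apply Lemma A.1(1) with $d=n-1$ and $m_0=\zeta^{-1/n}$. It gives $n$ independent vectors such that, for all $\omega\in S$,

$$|\kappa|_1\le Cm_0,\qquad |\kappa\cdot(\omega,1)|\le Cm_0^{-(n-1)}+Cm_0\zeta\le C\zeta^{(n-1)/n}.$$

So (8.1) holds with

$$m=C\nu^{-1}\zeta^{(n-1)/n}=C\varepsilon^{-1/(2n)}L^{N(n-1)/n}.$$

For small $\varepsilon$, we have $600m\le\varepsilon^{-1/(2n)}L^N$ and $\mu\ll\sqrt\varepsilon$. Proposition 8.1 proves (B). ∎

## Appendix A. Diophantine facts

We use the following classical results; see [Cas57].

*Dirichlet's theorem.* For $x\in\mathbb R^d$ and an integer $N\ge1$, there is an integer $1\le q\le N^d$ with $\langle qx\rangle\le1/N$.

*Badly approximable vectors.* A vector $\beta\in\mathbb R^d$ is *badly approximable* if, for some $\gamma>0$,

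$$
\langle q\beta\rangle\ge\gamma q^{-1/d}\qquad(q\ge1). \tag{A.1}
$$

Such vectors exist in every dimension. By Khinchin's transference theorem, (A.1) is equivalent to the existence of $\gamma'>0$ with

$$\langle k\cdot\beta\rangle\ge\gamma'|k|^{-d}\qquad(k\in\mathbb Z^d\setminus\{0\}).$$

*Minkowski's second theorem.* The product of the successive minima of a lattice of covolume one is bounded by a constant that depends only on the dimension and the norm.

**Lemma A.1.** *Let $\beta\in\mathbb R^d$ be badly approximable, with $d\ge0$, and let $m_0\ge1$. With $C$ depending only on $\beta$:*

1. *There are $d+1$ independent vectors $(k,l)\in\mathbb Z^{d+1}$ with $|(k,l)|_1\le Cm_0$ and $|k\cdot\beta+l|\le Cm_0^{-d}$.*
2. *For $|y|\le2$, there is $(k,l)\in\mathbb Z^{d+1}$ with $|(k,l)|_1\le Cm_0$ and $|y+k\cdot\beta+l|\le Cm_0^{-d}$.*

*Proof.* The case $d=0$ is trivial. Otherwise consider the lattice of vectors

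$$\big(k/m_0,\;m_0^d(k\cdot\beta+l)\big),\qquad (k,l)\in\mathbb Z^{d+1}.$$

It has covolume one, and no nonzero vector of norm less than $\min(1,\gamma')$. By Minkowski's second theorem, it contains $d+1$ independent vectors of norm at most $C$. This is (1).

It follows that every point of $\mathbb R^{d+1}$ is within $C$ of the lattice. Applying this to $(0,-m_0^dy)$ gives (2). ∎

## References

[AGS23] S. W. Akingbade, M. Gidea, T. M-Seara, *Arnold diffusion in a model of dissipative system*, SIAM J. Appl. Dyn. Syst. 22 (2023); arXiv:2206.14878.

[AKN06] V. I. Arnold, V. V. Kozlov, A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed., Springer, 2006.

[Arn64] V. I. Arnold, *Instability of dynamical systems with several degrees of freedom*, Soviet Math. Dokl. 5 (1964).

[Aur87] F. Aurenhammer, *Power diagrams: properties, algorithms and applications*, SIAM J. Comput. 16 (1987).

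[Bes96] U. Bessi, *An approach to Arnold's diffusion through the calculus of variations*, Nonlinear Anal. 26 (1996).

[Bes97] U. Bessi, *Arnold's example with three rotators*, Nonlinearity 10 (1997).

[BM11] A. Bounemoura, J.-P. Marco, *Improved exponential stability for near-integrable quasi-convex Hamiltonians*, Nonlinearity 24 (2011).

[Cas57] J. W. S. Cassels, *An Introduction to Diophantine Approximation*, Cambridge University Press, 1957.

[CCL13] R. Calleja, A. Celletti, R. de la Llave, *A KAM theory for conformally symplectic systems: efficient algorithms and their validation*, J. Differential Equations 255 (2013).

[Chi79] B. V. Chirikov, *A universal instability of many-dimensional oscillator systems*, Phys. Rep. 52 (1979).

[CL12] A. Celletti, C. Lhotka, *Normal form construction for nearly-integrable systems with dissipation*, Regul. Chaotic Dyn. 17 (2012).

[CL13] A. Celletti, C. Lhotka, *Stability of nearly-integrable systems with dissipation*, Internat. J. Bifur. Chaos 23 (2013); arXiv:1202.2443.

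[GLS25] M. Gidea, R. de la Llave, T. M-Seara, *Geometric, topological and dynamical properties of conformally symplectic systems, normally hyperbolic invariant manifolds, and scattering maps*, arXiv:2508.14794.

[LN92] P. Lochak, A. I. Neishtadt, *Estimates of stability time for nearly integrable systems with a quasiconvex Hamiltonian*, Chaos 2 (1992).

[Loc92] P. Lochak, *Canonical perturbation theory via simultaneous approximation*, Russian Math. Surveys 47 (1992).

[MG95] A. Morbidelli, A. Giorgilli, *Superexponential stability of KAM tori*, J. Stat. Phys. 78 (1995).

[MP01] R. McLachlan, M. Perlmutter, *Conformal Hamiltonian systems*, J. Geom. Phys. 39 (2001).

[MS17] S. Marò, A. Sorrentino, *Aubry–Mather theory for conformally symplectic systems*, Comm. Math. Phys. 354 (2017).

[Nek77] N. N. Nekhoroshev, *An exponential estimate of the time of stability of nearly integrable Hamiltonian systems*, Russian Math. Surveys 32 (1977).

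[Pös93] J. Pöschel, *Nekhoroshev estimates for quasi-convex Hamiltonian systems*, Math. Z. 213 (1993).

[Vai85] I. Vaisman, *Locally conformal symplectic manifolds*, Internat. J. Math. Math. Sci. 8 (1985).

[Zha11] K. Zhang, *Speed of Arnold diffusion for analytic Hamiltonian systems*, Invent. Math. 186 (2011).

[ZZ17] J. Zhang, K. Zhang, *Improved stability for analytic quasi-convex nearly integrable systems and optimal speed of Arnold diffusion*, Nonlinearity 30 (2017); arXiv:1701.06026.
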